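\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark*}{Remark}
\newtheorem*{example*}{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Reduction of graphs by compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

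\begin{abstract}
Guillemin and Zara proved that quantization commutes with reduction on an
abstract GKM graph, for circle subgroups of the torus and at regular levels.
We prove it for every closed subgroup of the torus and at every level. A
singular level is resolved by moving the moment map in the direction of the
canonical class; a constant shift does not suffice. For a compact connected
group $K$, we show that the theorem holds for all symplectic $K$-graphs if and
only if $K$ has semisimple rank at most one. We prove it for every $K$ under a
condition on the faces of the graph, which the graphs of Hamiltonian manifolds
satisfy.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a torus, $\Lambda\subset\fg^*$ its weight lattice, and $R(G)$ the
ring spanned by the characters $e^\lambda$, $\lambda\in\Lambda$. Let $\Gamma$ be
a finite graph with vertex set $V$. A \emph{GKM action} of $G$ on $\Gamma$
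attaches to each oriented edge $e$ a non-zero weight $\alpha_e$, which changes
sign with the orientation. The weights of the edges leaving a vertex $p$ must be
pairwise linearly independent; we denote the set of them by $\Phi_p$. For each
edge $e$, from $p$ to $p'$, there must also be a bijection
\begin{equation}\label{eq:bij}
\Phi_p\to\Phi_{p'}\quad\text{preserving classes modulo }\ZZ\alpha_e .
\end{equation}
The ring $K_G(\Gamma)$ consists of the maps $f:V\to R(G)$ with
$f_p\equiv f_{p'}$ modulo $1-e^{\alpha_e}$ along every edge. By
\cite[Theorem 1.1]{GZ}, the Atiyah--Bott character
\[
\chi(f)=\chi_\Gamma(f)=\sum_{p\in V}f_p\prod_{\alpha\in\Phi_p}(1-e^\alpha)^{-1}
\]
belongs to $R(G)$. We call $f=e^\mu$ a \emph{line class} if $\mu:V\to\Lambda$
satisfies $\mu_{p'}-\mu_p=m_e\alpha_e$ with $m_e\in\ZZ$. It is
\emph{symplectic} if all $m_e$ are positive.

Guillemin and Zara \cite[Theorem 1.8]{GZ} identify the part of $\chi(e^\mu)$
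invariant under a circle with the character of a reduced graph. They assume
that $e^\mu$ is symplectic, that no weight vanishes on the circle, and that the
level is regular. We will remove these assumptions, replace the circle by any
closed subgroup of $G$, and then pass to non-abelian groups. For Hamiltonian
manifolds the corresponding results are due to Meinrenken and Sjamaar
\cite{Me,MS}. A graph need not come from a manifold, however, and two features
of their theorem turn out to be false for graphs.

We begin by describing the reduced object. For a subspace $W\subset\fg^*$,
delete from $\Gamma$ the edges whose weights are not in $W$. The connected
components obtained in this way are the \emph{faces} of $\Gamma$. The weights
of a face $F$ span a subspace $W_F$, whose dimension is the \emph{rank} of $F$.
The elements of $\Phi_p\setminus W_F$ are the \emph{normal weights} at $p\in F$.
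We write $\E_F(p)$ for the product of $1-e^\alpha$ over the normal weights.

A \emph{moment map on $F$} is a map $\psi$ from the vertices of $F$ to $W_F$
with $\psi(p')-\psi(p)\in\RR\alpha_e$ along every edge. The hyperplanes of
$W_F$ spanned by elements of $\Phi_p$ cut $W_F$ into open chambers, and $\psi$
is \emph{generic} if each $\psi(p)$ lies in one of these chambers. Choose
$\xi\in\fg$ on which no weight of $F$ vanishes. To expand $(1-e^\alpha)^{-1}$
\emph{in the direction} $\xi$ is to replace it by $\sum_{n\ge0}e^{n\alpha}$ if
$\alpha(\xi)>0$, and by $-\sum_{n<0}e^{n\alpha}$ otherwise. Expand
$\prod_{\alpha\in\Phi_p\cap W_F}(1-e^\alpha)^{-1}$ in this way. On the chamber
containing $-\psi(p)$, the coefficients agree with a quasi-polynomial on
$\Lambda\cap W_F$. Let $q_p$ be the formal series whose coefficients are the
values of this quasi-polynomial, and put
\begin{equation}\label{eq:D}
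D_{F,\psi}(g)=\sum_{p\in F}g_p\,q_p,\qquad g\in K_G(F).
\end{equation}
This series does not depend on $\xi$, and it vanishes unless
$0\in\conv\psi(F)$ (Proposition~\ref{prop:D}). It plays the role of the index
of $g$ on the reduction of $F$ by the full torus.

Now let $H$ be a closed subgroup of $G$, not necessarily connected. A bar
denotes restriction to $\fh$, and a superscript $H$ the $H$-invariant part of a
series. We assume throughout that $\bar\Phi_p$ spans $\fh^*$ for every $p$,
\emph{i.e.} that no circle in $H$ acts trivially on a component of $\Gamma$.
An \emph{$H$-moment map} is a map $\phi:V\to\fh^*$ with
$\phi(p')-\phi(p)\in\RR\bar\alpha_e$ along every edge. It is \emph{generic} if
no $\phi(p)$ lies on a hyperplane spanned by elements of $\bar\Phi_p$. It is
\emph{regular} if $0\notin\conv\phi(F)$ for every face with
$\bar W_F\ne\fh^*$. We always reduce at zero; other levels are obtained by
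subtracting a constant.

Call $F$ \emph{transversal} if the restriction $W_F\to\fh^*$ is bijective. On
such a face $\phi$ lifts to a moment map $\psi$. We will see that $\E_F$ can be
inverted on the reduction: there are $d\in R(G/H)\setminus\{0\}$ and
$u\in K_G(F)$ such that
\begin{equation}\label{eq:inv}
D_{F,\psi}(dg)=D_{F,\psi}(u\,\E_F\,g)\quad\text{for all }g\in K_G(F).
\end{equation}

\begin{definition}
Let $\phi$ be generic. The \emph{vertices of the reduction} of $\Gamma$ are the
transversal faces $F$ with $0\in\conv\phi(F)$. The \emph{reduced character} of
$f\in K_G(\Gamma)$ is the sum over these vertices
\[
\chi_\phi(f)=\sum_F f^\#(F),\qquad f^\#(F)=d^{-1}D_{F,\psi}(uf)^H .
\]
\end{definition}

Each $f^\#(F)$ is a rational function on $G/H$, independent of the choice of
$(d,u)$. For a circle, the vertices are the edges crossing the level, and
$\chi_\phi(f)$ is the reduced character of \cite{GZ}.

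\begin{theorem}\label{th:int}
For generic $\phi$, $\chi_\phi(f)$ belongs to $R(G/H)$. If $\phi_0$ is regular,
then $\chi_\phi$ is the same for all generic $\phi$ near $\phi_0$.
\end{theorem}

In the second case we denote the common value by $\chi_{\phi_0}$. The next
result applies to arbitrary classes. Write $t^\pm=\max(\pm t,0)$.

\begin{theorem}\label{th:window}
Let $\phi$ be generic and $f\in K_G(\Gamma)$. Suppose that
\begin{equation}\label{eq:window}
\phi(p)(\tau)>0\ \Longrightarrow\
\nu(\tau)+\sum_{\alpha\in\Phi_p}\alpha(\tau)^->0
\end{equation}
for every vertex $p$, every exponent $\nu$ of $f_p$, and every $\tau\in\fh$
normal to a hyperplane spanned by elements of $\bar\Phi_p$. Then
$\chi(f)^H=\chi_\phi(f)$.
\end{theorem}

Put $\kappa_p=\sum_{\alpha\in\Phi_p}\alpha$. By \eqref{eq:bij}, $e^\kappa$ is a
line class. It provides a desingularization that works at every level.

\begin{theorem}\label{th:QR}
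Let $f=e^\mu$ be any line class and let $0<\epsilon<1$. Then
\[
\chi(f)^H=\chi_\phi(f)
\]
for every generic $\phi$ close to $\bar\mu-\epsilon\bar\kappa$; the required
closeness does not depend on $\mu$. If $\bar\mu$ is regular, then
$\chi(f)^H=\chi_{\bar\mu}(f)$.
\end{theorem}

On a Hamiltonian manifold one can desingularize by moving the level by a small
constant. Section~\ref{sec:QR} gives a connected graph with a symplectic class
for which no constant works.

We turn to non-abelian groups. Let $K$ be a compact connected group with
maximal torus $G$, roots $\Delta$, positive roots $\Delta^+$ with half-sum
$\rho$, and Weyl group $\W$. Identify $\fg$ with $\fg^*$ by an invariant inner
product. In this part $H=G$, so each $\Phi_p$ spans $\fg^*$ and reduced
characters are integers.

\begin{definition}
A \emph{symplectic $K$-graph} is a graph with a GKM action of $G$, a symplectic
class $f=e^\mu$, and an action of $\W$ with $\alpha_{we}=w\alpha_e$ and
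$\mu_{wp}=w\mu_p$. We require that, whenever $\beta\in\Delta$ and
$\ip{\beta}{\mu_p}<0$, there be an edge of weight $\beta$ from $p$ to
$s_\beta p$.
\end{definition}

Then $\chi(f)$ is a virtual character of $K$. Let $m_\lambda(f)$ be the
multiplicity in it of the irreducible representation with highest weight
$\lambda$. The \emph{reduced character at $\lambda$} is
\begin{equation}\label{eq:redK}
\chi^K_\lambda(f)=\sum_{w\in\W}\det(w)\,\chi_{\phi_w}\bigl(e^{w\rho-\rho-\lambda}f\bigr),
\qquad
\phi_w=\mu-\lambda+t\bigl(w\rho-\rho-\tfrac12\kappa-c\bigr).
\end{equation}
Here $c$ is a small generic constant and $t>0$ is sufficiently small; the value
does not depend on them (Proposition~\ref{prop:large}). If $\mu-\lambda$ is
regular, \eqref{eq:redK} is simply $\chi_{\mu-\lambda}(Ae^{-\lambda}f)$, where
$A=\prod_{\beta\in\Delta^+}(1-e^{-\beta})$. This is the usual passage from an
abelian to a non-abelian quotient. We say that \emph{quantization commutes with
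reduction} if $m_\lambda(f)=\chi^K_\lambda(f)$ for all dominant $\lambda$.

For a face $F$, let $L_F=\mu_p+W_F$, $p\in F$, and let $A_F$ be the product of
the factors of $A$ with $\beta\in W_F$. Call a point $x\in L_F$ \emph{occupied}
if $\mu-x$ is generic on $F$ and $D_{F,\mu-x}(A_Fg)\neq0$ for some
$g\in K_G(F)$. Occupied points lie in $\conv\mu(F)$.

\begin{definition}
A face $F$ satisfies the \emph{orbit condition} if, for every occupied $x$,
each non-trivial coset of $W_F$ contains at least as many normal weights (at a
vertex of $F$) as it contains roots $\beta$ with $\ip{\beta}{x}<0$.
\end{definition}

Informally, the normal space of $F$ has room for the coadjoint orbit through
$x$.

\begin{theorem}\label{th:nonab}
If every face of a symplectic $K$-graph satisfies the orbit condition, then
quantization commutes with reduction. Moreover $m_{k\lambda}(f^k)$ is then a
quasi-polynomial in $k\ge1$, for every dominant $\lambda$.
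\end{theorem}

The graph of a Hamiltonian $K$-manifold always satisfies the condition
(Theorem~\ref{th:mfd}). For an abstract graph only a few faces have to be
examined.

\begin{theorem}\label{th:crit}
All faces satisfy the orbit condition provided it holds for the faces $F$ of
positive rank such that
\begin{enumerate}
\item[(i)] $W_F$ is spanned by the differences of the roots in some non-trivial
coset of $W_F$, and
\item[(ii)] at some vertex of $F$, $W_F$ is spanned by weights that are not roots.
\end{enumerate}
These faces have rank less than the semisimple rank of $K$. There are none if
the semisimple rank is at most one, or if every weight in the span of $\Delta$
that occurs in $\Gamma$ is a root.
\end{theorem}

Some such condition is unavoidable, and imposing it on the edges is not enough.

\begin{theorem}\label{th:counter}
If $K$ has semisimple rank at least two, there are a connected symplectic
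$K$-graph and a dominant $\lambda$ with $m_\lambda(f)=-1$ and
$\chi^K_\lambda(f)=0$. For $K=SO(3)^3$ there is such a graph, with $\lambda=0$,
all of whose vertices and edges satisfy the orbit condition.
\end{theorem}

Thus quantization commutes with reduction for all symplectic $K$-graphs exactly
when the semisimple rank of $K$ is at most one. We do not claim that the orbit
condition is necessary for an individual graph. Earlier work, and what we
borrow from it, is discussed further in Section~\ref{sec:gkm}.

\section{Some combinatorial preliminaries}\label{sec:prelim}

The results of this section are known. The series \eqref{eq:q} is the
Brianchon--Gram function of Berline and Vergne \cite{BV}, where
Lemmas~\ref{lem:vertex} and \ref{lem:wall} can be found.
Lemmas~\ref{lem:wall} and \ref{lem:dec} go back to Paradan \cite{Pa1,Pa2} (see
also \cite{SV}), and Lemma~\ref{lem:supp} is a form of a theorem of Dahmen and
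Micchelli \cite{DM}. We give proofs because we need the statements with one
variable for each weight.

Let $(a_j)_{j\in E}$ be a finite family of non-zero vectors spanning a
Euclidean space $U$. A \emph{flat} is a subspace spanned by some of them, a
\emph{wall} is a flat of codimension one, and a point is \emph{generic} if it
is on no wall. For a flat $X$ put $E_X=\{j: a_j\in X\}$. We work with arbitrary
formal series in the monomials $z^n$, $n\in\ZZ^E$. Series in disjoint sets of
variables can be multiplied. Put
\[
\theta_j^+=\sum_{n\ge0}z_j^n,\qquad \theta_j^-=-\sum_{n<0}z_j^n,\qquad
\theta_J^\tau=\prod_{j\in J}\theta_j^{\sgn\ip{a_j}{\tau}},
\]
the last for $\tau$ orthogonal to no $a_j$ with $j\in J$. Fix $\xi$ orthogonal
to no $a_j$. Let $s_j=\sgn\ip{a_j}{\xi}$, $b_j=s_ja_j$, and
$\delta_I=\prod_{j\in I}(\theta_j^{s_j}-\theta_j^{-s_j})$. Expanding a product
gives
\begin{equation}\label{eq:binom}
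\sum_{I\subset J}(-1)^{|I|}\delta_I\,\theta^\xi_{J\setminus I}=\theta_J^{-\xi}.
\end{equation}
For generic $c$ define
\begin{equation}\label{eq:q}
q_{U,c}=\sum_{I:\ c\in\cone(b_I)}(-1)^{|I|-\dim U}\delta_I\,\theta^\xi_{E\setminus I},
\end{equation}
where $\cone(b_I)$ is the cone generated by the $b_i$, $i\in I$. This depends
only on the chamber of $c$. For a flat $X$, the series $q_{X,c}$ is defined in
the same way from the family $E_X$; for $X=0$ it equals $1$.

Let $\omega\in\RR^E$. For a basis $B\subset E$, define $y_B\in U$ by
$\ip{a_i}{y_B}=\omega_i$ for $i\in B$, and put
$\omega_j^B=\omega_j-\ip{a_j}{y_B}$. Call $\omega$ generic if
$\omega_j^B\neq0$ whenever $j\notin B$.

\begin{lemma}\label{lem:vertex}
For generic $\omega$,
\begin{equation}\label{eq:vertex}
q_{U,c}=\sum_B\delta_B\prod_{j\notin B}\theta_j^{\sgn\omega_j^B},
\end{equation}
summed over the bases with $c\in\cone(b_B)$. The support of $q_{U,c}$ meets
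each fiber of $n\mapsto\sum n_ja_j$ in a finite set.
\end{lemma}

\begin{proof}
The set $\{x\in\RR^E: s_jx_j\ge0,\ \sum x_ja_j=c\}$ is empty or a simple
polytope. Its faces correspond to the sets $I$ in \eqref{eq:q}, and its
vertices to the bases in \eqref{eq:vertex}. Along the $j$th edge leaving $B$,
the function $\sum\omega_ix_i$ changes at the rate $s_j\omega_j^B$. Hence the
faces on which it is largest at $B$ are the sets $B\cup I$ with
$I\subset\{j\notin B:s_j\omega_j^B<0\}$. By \eqref{eq:binom} their terms add up
to the $B$th term of \eqref{eq:vertex}.

On the support of that term, $\sum\omega_jn_j\ge\ip{\sum n_ja_j}{y_B}$. So
every generic linear form is bounded below on the part of the support of
$q_{U,c}$ in a given fiber. This part is therefore bounded.
\end{proof}

\begin{lemma}\label{lem:wall}
Let $c_0$ lie on exactly one wall $X=\tau^\perp$, and let $c_\pm$ be nearby
points with $\pm\ip{c_\pm}{\tau}>0$. Then $c_0$ is generic in $X$, and
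\[
q_{U,c_+}-q_{U,c_-}=q_{X,c_0}\bigl(\theta^\tau_{E\setminus E_X}-\theta^{-\tau}_{E\setminus E_X}\bigr).
\]
\end{lemma}

\begin{proof}
A flat of codimension two lies on at least two walls, so $c_0$ is generic in
$X$. Let $E_\pm=\{j:\pm\ip{b_j}{\tau}>0\}$. A cone $\cone(b_I)$ contains
$c_\pm$ but not $c_\mp$ exactly when $I=I'\cup J$ with $I'\subset E_X$,
$c_0\in\cone(b_{I'})$ and $\emptyset\ne J\subset E_\pm$. By \eqref{eq:binom}
the difference is therefore $q_{X,c_0}$ times
\[
(\theta^\xi_{E_+}-\theta^{-\xi}_{E_+})\theta^\xi_{E_-}
-(\theta^\xi_{E_-}-\theta^{-\xi}_{E_-})\theta^\xi_{E_+}
=\theta^\xi_{E_+}\theta^{-\xi}_{E_-}-\theta^{-\xi}_{E_+}\theta^\xi_{E_-}.\qedhere
\]
\end{proof}

For each pair of flats $X\subset Y$ with $\dim Y=\dim X+1$, consider the line
$Y\cap X^\perp$. Say that $c$ is \emph{in general position} if it is orthogonal
to none of these lines. Let $c_X$ be the orthogonal projection of $c$ on $X$,
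and let $\tau_X=c_X-c$. General position means that each $c_X$ is generic in
$X$, or equivalently that $\ip{a_j}{\tau_X}\ne0$ whenever $a_j\notin X$.

\begin{lemma}\label{lem:dec}
For $c$ in general position,
$\theta_E^\xi=\sum_Xq_{X,c_X}\,\theta^{\tau_X}_{E\setminus E_X}$, summed over
all flats.
\end{lemma}

\begin{proof}
If $c$ is close to $-\xi$, then $\ip{c_X}{b_j}<0$ for all $j\in E_X$. So
$q_{X,c_X}=0$ for $X\ne0$, and the term $X=0$ is $\theta^\xi_E$.

Now let $c$ cross one of the excluded hyperplanes $\nu^\perp$, towards the side
of $\nu$, at a point lying on no other. Only flats belonging to a pair
$X\subset Y$ with $Y\cap X^\perp=\RR\nu$ are affected, and these pairs are
disjoint. At the crossing $c_X=c_Y$ and $\tau_X=\tau_Y$. By
Lemma~\ref{lem:wall} the term of $Y$ increases by
\[
q_{X,c_X}\bigl(\theta^\nu_{E_Y\setminus E_X}-\theta^{-\nu}_{E_Y\setminus E_X}\bigr)
\theta^{\tau_Y}_{E\setminus E_Y}.
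\]
For $j\in E_Y\setminus E_X$ we have
$\ip{a_j}{\tau_X}=-\ip{c}{\nu}\ip{a_j}{\nu}/|\nu|^2$. Hence the term of $X$
decreases by the same amount.
\end{proof}

\begin{lemma}\label{lem:supp}
Let $c$ be generic, and let $n$ be in the support of $\theta_E^\xi-q_{U,c}$.
Then some wall has a normal vector $\tau$ with
\[
\ip{c}{\tau}<0\qquad\text{and}\qquad
\sum_jn_j\ip{a_j}{\tau}\ge\sum_j\ip{a_j}{\tau}^- .
\]
\end{lemma}

\begin{proof}
Move $c$ within its chamber into general position. Put $\epsilon_j=1$ if
$n_j\ge0$, and $\epsilon_j=-1$ otherwise. By Lemma~\ref{lem:dec} there is a
flat $X\neq U$ with $\epsilon_j\ip{a_j}{\tau_X}\ge0$ for all $j$. Since
$\ip{c}{\tau_X}=-|\tau_X|^2<0$, the point $c$ is outside the full-dimensional
cone generated by the $\epsilon_ja_j$. So some facet of this cone has an inner
normal $\tau$ with $\ip{c}{\tau}<0$. Finally, $n_j\ge0$ where
$\ip{a_j}{\tau}>0$, and $n_j\le-1$ where $\ip{a_j}{\tau}<0$.
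\end{proof}

Suppose that the $a_j$ are weights spanning $U\subset\fg^*$. By
Lemma~\ref{lem:vertex} we may substitute $z_j=e^{a_j}$ in $q_{U,c}$. We may do
the same in the products $q_{X,c}\theta_J^\tau$ with $\tau\perp X$, since the
pairing with $\tau$ bounds the exponents $n_j$, $j\in J$. We use the same
symbols after the substitution.

\begin{lemma}\label{lem:qp}
There are positive integers $N,M$, independent of $c$ and $\xi$, with the
following property. If $\mathcal I\subset R(G)$ is the ideal generated by the
elements $1-e^{N\nu}$, $\nu\in\Lambda\cap U$, then $\mathcal I^M$ annihilates
$q_{U,c}$. The coefficients of $q_{U,c}$ form a quasi-polynomial on
$\Lambda\cap U$, which agrees with the coefficients of $\theta_E^\xi$ on the
chamber of $c$.
\end{lemma}

\begin{proof}
Let $M$ be the number of bases. Choose $N$ so that $N(\Lambda\cap U)$ lies in
the lattice generated by each basis. Given $\nu$ and $B$, the character
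$e^{N\nu}$ is the image of a monomial in the $z_i$, $i\in B$, and this monomial
fixes the $B$th term of \eqref{eq:vertex}. So a product of $M$ generators of
$\mathcal I$ lifts to a Laurent polynomial that kills every term. The
coefficients are thus polynomial on each coset of $N(\Lambda\cap U)$. The last
assertion follows from Lemma~\ref{lem:supp}.
\end{proof}

\section{Faces}

Let $F$ be a face. Along an edge of $F$, the bijection \eqref{eq:bij} preserves
the cosets of $W_F$. This has the following consequences.
\begin{itemize}
\item $F$ carries a GKM action, and $\Phi_p\cap W_F$ spans $W_F$ for every
$p\in F$. So the faces through $p$ correspond to the flats of $\Phi_p$.
\item The number of normal weights in a given coset of $W_F$ does not depend on
$p\in F$.
\item A Laurent polynomial in the characters of the normal weights, symmetric
within each coset, defines a class in $K_G(F)$.
\end{itemize}
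In particular $\E_F\in K_G(F)$. Suppose that $\tau\in\fg$ annihilates $W_F$ but
no normal weight, and let $\Theta^\tau_F(p)$ be the expansion of
$\E_F(p)^{-1}$ in the direction $\tau$. Sorting its terms by cosets of $W_F$
writes $\Theta_F^\tau$ as a sum of classes in $K_G(F)$, of which only finitely
many have exponents in any half-space $\{\tau\le C\}$.

By Lemma~\ref{lem:qp}, the series $q_p$ in \eqref{eq:D} is $q_{W_F,-\psi(p)}$
for the family $\Phi_p\cap W_F$.

\begin{proposition}\label{prop:D}
Let $\psi$ be a generic moment map on $F$ and let $g\in K_G(F)$.
\begin{enumerate}
\item[(a)] If $e^\psi$ is a line class, the constant term of
$D_{F,\psi}(ge^{k\psi})$ is a quasi-polynomial in $k\in\ZZ$. For large $k$ it
equals the constant term of $\chi_F(ge^{k\psi})$.
\item[(b)] $D_{F,\psi}$ does not depend on $\xi$, and it is zero unless
$0\in\conv\psi(F)$.
\item[(c)] Let $\psi_t$ be a segment of moment maps with generic endpoints,
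such that $\psi_t(p)$ never lies on two walls. Then $D_{F,\psi_t}(g)$ is
constant except for finitely many jumps. Each jump is a sum of terms
$D_{F',\psi_t}(gS)$, where $F'\subset F$ is a face of rank one less,
$\psi_t(F')\subset W_{F'}$, and $S\in K_G(F')$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The first statement follows from Lemma~\ref{lem:qp}. The character
$\chi_F(ge^{k\psi})$ is the sum of the expansions
$g_pe^{k\psi(p)}\theta^\xi_{\Phi_p\cap W_F}$. By Lemma~\ref{lem:supp}, the
difference between this expansion and $g_pe^{k\psi(p)}q_p$ can have a constant
term only if $0\ge\ip{\nu}{\tau}+k\ip{\psi(p)}{\tau}$. Here $\nu$ is an exponent
of $g_p$ and $\tau$ is a unit normal to a wall with $\ip{\psi(p)}{\tau}>0$.
This is impossible for large $k$.

(b) The moment maps form a vector space defined over $\mathbb Q$. After
approximating and rescaling $\psi$, which does not change the chambers, we may
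assume that $e^\psi$ is a line class. Apply (a) to $e^{-\nu}g$ and set $k=0$.
This determines the coefficient of $e^\nu$ in $D_{F,\psi}(g)$ without reference
to $\xi$. If $0\notin\conv\psi(F)$, choose $\xi$ positive on $\psi(F)$. Then
$-\psi(p)$ lies in no cone $\cone(b_I)$, and every $q_p$ is zero.

(c) The point $\psi_t(p)$ crosses a wall $W_{F'}$ simultaneously for all
vertices $p$ of the corresponding face $F'$. Add up Lemma~\ref{lem:wall} over
these vertices. The classes $S$ are the pieces of
$\pm(\Theta^\tau_{F'}-\Theta^{-\tau}_{F'})$, formed with the normal weights of
$F'$ in $F$.
\end{proof}

The hypothesis of (c) can always be achieved by adding a small generic constant
to one endpoint.

\section{The reduced character}

Let $F$ be a transversal face. Each coset of $W_F$ meets $\fh^\perp$ in one
point, so $D_{F,\psi}(g)^H$ is a finite sum and belongs to $R(G/H)$.

We first construct $d$ and $u$. Choose $\mathcal I$ and $M$ as in
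Lemma~\ref{lem:qp}, for all vertices of $F$ at once. Write each normal weight
as $\alpha=\alpha'+\alpha''$ with $0\ne\alpha'\in\fh^\perp$ and
$\alpha''\in W_F$. Choose an integer $\ell>0$ such that every $\ell\alpha'$ is
a weight of $G/H$ and every $\ell\alpha''$ is in $N(\Lambda\cap W_F)$. With
products over the normal weights at $p$, put
\[
d_0=\prod(1-e^{\ell\alpha'}),\qquad P_p=\prod(1-e^{\ell\alpha}).
\]
Then $d_0$ is a non-zero element of $R(G/H)$ which does not depend on $p$. The
class $P$ is a multiple of $\E_F$ in $K_G(F)$, and $d_0-P_p\in\mathcal I$. So
with $d=d_0^M$ we can write $(d_0-P)^M=d-u\E_F$, where $u\in K_G(F)$ and
\begin{equation}\label{eq:du}
d-u_p\E_F(p)\in\mathcal I^M\quad\text{for all }p\in F.
\end{equation}
This gives \eqref{eq:inv}, with $(d,u)$ independent of $\psi$. If $(d',u')$ is
another solution of \eqref{eq:inv}, then
$d'D_{F,\psi}(uf)=D_{F,\psi}(uu'\E_Ff)=d\,D_{F,\psi}(u'f)$. Hence $f^\#(F)$ is
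well defined. By Proposition~\ref{prop:D}(b), we may sum over all transversal
faces in the definition of $\chi_\phi(f)$.

\begin{remark*}
Let $H$ be a circle, and let $F$ be an edge $e$ from $p$ to $p'$ with
$\phi(p)<0<\phi(p')$ and $\bar\alpha_e>0$. Then
$D_{F,\psi}(g)=g_p\sum_{n\in\ZZ}e^{n\alpha_e}$. For $g_p=e^\nu$, the invariant
part is the character of $G/H$ that agrees with $e^\nu$ on
$G_e=\ker e^{\alpha_e}$, or zero if there is none. This is restriction to $G_e$
followed by push-forward to $G/H$. So $f^\#(F)$ is the term (1.18) of
\cite{GZ}.
\end{remark*}

Next we rewrite $\chi_\phi(f)$ as a sum over the vertices of $\Gamma$. Split
$\Phi_p$ into $\Phi_p^0=\Phi_p\cap\fh^\perp$ and its complement $\Phi_p^1$.
Choose $\xi\in\fh$ on which no element of any $\Phi_p^1$ vanishes. Choose
$\zeta\in\fg$, injective on $\Lambda$, so close to $\xi$ that $\zeta$ and $\xi$
give the same signs to these weights. Let $\bar q_p$ be the series
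$q_{\fh^*,-\phi(p)}$ of the family $(\bar\alpha)_{\alpha\in\Phi_p^1}$, with the
substitution $z_\alpha=e^\alpha$. By Lemma~\ref{lem:vertex}, $\bar q_p$ has
finitely many terms in each coset of $\fh^\perp$.

Consider the series on the weight lattice of $G/H$ with finitely many terms in
each half-space $\{\zeta\le C\}$. They form an integral domain containing
$R(G/H)$, and we compute in its field of fractions.

\begin{proposition}\label{prop:local}
For generic $\phi$,
\begin{equation}\label{eq:local}
\chi_\phi(f)=\sum_{p\in V}\bigl(f_p\,\theta^\zeta_{\Phi^0_p}\,\bar q_p\bigr)^H .
\end{equation}
\end{proposition}

\begin{proof}
Fix $p$. Apply \eqref{eq:vertex} to $\bar q_p$, before the substitution, with
$\omega_\alpha=\alpha(\zeta)+\omega'_\alpha$ and $\omega'$ small and generic. A
basis $B$ spans, in $\fg^*$, the space $W_F$ of a transversal face $F$ through
$p$. Let $\zeta_F$ be the element of $\zeta+\fh$ which annihilates $W_F$.

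For a normal weight, $\alpha(\zeta_F)=\alpha'(\zeta)$. This is non-zero because
$\alpha'$ is rational and non-zero. So if $\alpha\in\Phi_p^1$ is normal, then
$\omega^B_\alpha$ has the sign of $\alpha(\zeta_F)$, while
$\alpha(\zeta_F)=\alpha(\zeta)$ for $\alpha\in\Phi_p^0$. If $\alpha\in W_F$,
then $\omega_\alpha^B=\omega'^B_\alpha$. Collect the bases with the same span
and apply \eqref{eq:vertex} in $W_F$. We obtain
\[
\theta^\zeta_{\Phi_p^0}\,\bar q_p=\sum_{F\ni p}X_{F,p},\qquad
X_{F,p}=q_{W_F,-\psi(p)}\,\Theta_F^{\zeta_F}(p),
\]
summed over the transversal faces through $p$.

Since $\zeta=\zeta_F$ on $\fh^\perp$, the series $(f_pX_{F,p})^H$ belongs to
our domain. The ideal $\mathcal I^M$ kills $X_{F,p}$, so \eqref{eq:du} gives
$dX_{F,p}=u_p\E_F(p)X_{F,p}=u_p\,q_{W_F,-\psi(p)}$. Hence
$\sum_{p\in F}(f_pX_{F,p})^H=f^\#(F)$, and it remains to sum over $F$.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{th:int}]
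Let $h_p\in R(G)$ be the part of $f_p\bar q_p$ with exponents in $\fh^\perp$.
Let $F_0$ be a component of the subgraph formed by the edges with weights in
$\fh^\perp$. Along an edge $e$ of $F_0$ the map $\phi$ is constant, and
\eqref{eq:bij} identifies the two families $(\bar\alpha)$. So the two series
$\bar q$ coincide before the substitution. After it, their parts in any coset
of $\fh^\perp$ are congruent modulo $1-e^{\alpha_e}$. The same holds for the
two values of $f$. Thus $h\in K_G(F_0)$, and by \eqref{eq:local}
\[
\chi_\phi(f)=\sum_{F_0}\chi_{F_0}(h)^H .
\]
Each $\chi_{F_0}(h)$ is in $R(G)$ by \cite[Theorem 1.1]{GZ}.

A regular $\phi_0$ has a convex neighborhood consisting of regular maps. Join
two generic maps in it by a segment, and apply Proposition~\ref{prop:D}(c) to
each transversal face. The faces $F'$ that occur have $\bar W_{F'}\ne\fh^*$.
So $0\notin\conv\psi_t(F')$, and all jumps vanish by
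Proposition~\ref{prop:D}(b).
\end{proof}

\section{Quantization commutes with reduction}\label{sec:QR}

\begin{proof}[The proof of Theorem~\ref{th:window}]
Expanding in the direction $\zeta$ gives
$\chi(f)=\sum_pf_p\,\theta^\zeta_{\Phi_p^0}\,\theta^\xi_{\Phi_p^1}$. By
\eqref{eq:local},
\[
\chi(f)^H-\chi_\phi(f)=\sum_p\Bigl(f_p\,\theta^\zeta_{\Phi_p^0}\,
\bigl(\theta^\xi_{\Phi_p^1}-\bar q_p\bigr)\Bigr)^H .
\]
Before taking invariants, an exponent of the $p$th summand has the form
$\sigma=\nu+\sum n_\alpha\alpha$, with $\nu$ an exponent of $f_p$ and
$(n_\alpha)_{\alpha\in\Phi^1_p}$ in the support of
$\theta^\xi_{\Phi_p^1}-\bar q_p$. Lemma~\ref{lem:supp} provides a normal
$\tau\in\fh$ to a wall with $\phi(p)(\tau)>0$ and
$\sigma(\tau)\ge\nu(\tau)+\sum\alpha(\tau)^-$. By \eqref{eq:window},
$\sigma(\tau)>0$. So no term is invariant.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{th:QR}]
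Fix $p$ and a unit normal $\tau$ to a wall. Put $a=\sum\alpha(\tau)^-$ and
$b=\sum\alpha(\tau)^+$, summed over $\Phi_p$. Since $\bar\Phi_p$ spans $\fh^*$,
we have $a+b>0$. If $\mu_p(\tau)+a\le0$, then
\[
(\mu_p-\epsilon\kappa_p)(\tau)\le-a-\epsilon(b-a)=-(1-\epsilon)a-\epsilon b<0 .
\]
There are finitely many pairs $(p,\tau)$, and this bound does not involve
$\mu$. So \eqref{eq:window} holds for all $\phi$ within a fixed distance of
$\bar\mu-\epsilon\bar\kappa$, and Theorem~\ref{th:window} applies. If $\bar\mu$
is regular, take $\epsilon$ small and use Theorem~\ref{th:int}.
\end{proof}

\begin{example*}
Let $G=S^1\times S^1$, let $H$ be the first factor, and let $y$ be the standard
character of the second. Regard the rectangles
\[
[-1,0]\times[0,1],\qquad[0,1]\times[0,1],\qquad[-2,2]\times[0,1]
\]
as three disjoint $4$-cycles. The weights are the primitive vectors along the
sides, and $\mu$ is the position of the vertex. Exchange the right endpoints of
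the bottom edges of the first and third rectangles. Then exchange the right
endpoints of the top edges of the second and third. The result is a single
$12$-cycle on which $f=e^\mu$ is symplectic.

The data at the vertices have not changed, so $\chi(f)^H=3(1+y)$. If $\bar\mu-c$
is generic, \eqref{eq:local} gives $\chi_{\bar\mu-c}(f)=n(1+y)$, where $n$ is
the number of rectangles whose first coordinate takes the value $c$. Since
$n\le2$, no constant shift computes $\chi(f)^H$.
\end{example*}

\section{Non-abelian actions}

In this section $(\Gamma,f=e^\mu)$ is a symplectic $K$-graph and $\lambda$ is
dominant. By the Weyl character formula, $m_{k\lambda}(f^k)$ is the coefficient
of $e^{k\lambda}$ in $A\chi(f^k)$, and $A=\sum_w\det(w)e^{w\rho-\rho}$.

\begin{proposition}\label{prop:large}
The function $k\mapsto\chi^K_{k\lambda}(f^k)$, $k\ge1$, is a quasi-polynomial.
It equals $m_{k\lambda}(f^k)$ for large $k$. In particular \eqref{eq:redK} does
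not depend on $c$ and $t$.
\end{proposition}

\begin{proof}
For small $t>0$ the chamber of each $\phi_w(p)$ does not depend on $t$, nor
does it change when $\mu-\lambda$ is multiplied by $k$. Hence, with fixed maps
$\phi_w$,
\[
\chi^K_{k\lambda}(f^k)=\sum_w\det(w)\,\chi_{\phi_w}\bigl(e^{k(\mu-\lambda)+w\rho-\rho}\bigr).
\]
Since $H=G$, each term is the constant term of a sum
$\sum_pe^{k(\mu_p-\lambda)+w\rho-\rho}q_p$. It is a quasi-polynomial in $k$ by
Lemma~\ref{lem:qp}.

Now apply Theorem~\ref{th:QR}, with $\epsilon=\frac12$, to the line class
$e^{k(\mu-\lambda)+w\rho-\rho}$. The constant term of its character is its
reduced character for the moment map
$k(\mu-\lambda)+w\rho-\rho-\frac12\kappa-c$. This map is $k\phi_w$ with
$t=1/k$, so for large $k$ it defines the same chambers as $\phi_w$. Summing
over $w$ gives the second assertion.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{th:nonab}]
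By Proposition~\ref{prop:large} it suffices to show that $m_{k\lambda}(f^k)$ is
a quasi-polynomial for $k\ge1$. Choose $\gamma$ in the open dominant chamber,
close to $\lambda$, with every $\gamma-\mu_p$ in general position for $\Phi_p$.
Let $\gamma_F$ be the orthogonal projection of $\gamma$ on $L_F$, and let
$\tau_F=\gamma_F-\gamma$. Apply Lemma~\ref{lem:dec} at each vertex with
$c=\gamma-\mu_p$, and collect the terms by faces:
\[
A\chi(f^k)=\sum_FT_F^k,\qquad
T_F^k=\sum_{p\in F}A\,e^{k\mu_p}\,q_{W_F,\gamma_F-\mu_p}\,\Theta_F^{\tau_F}(p).
\]

Suppose first that $\lambda\in L_F$. Then $\lambda-\mu_p\in\Lambda\cap W_F$ for
$p\in F$. The series $A\,q_{W_F,\gamma_F-\mu_p}\Theta_F^{\tau_F}(p)$ is killed
by $\mathcal I^M$, so its coefficient at $k(\lambda-\mu_p)$ is a
quasi-polynomial in $k$. The same is then true of the coefficient of
$e^{k\lambda}$ in $T_F^k$.

Suppose now that $\lambda\notin L_F$. We claim that this coefficient is zero
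for all $k\geq1$. The series $T_F^k$ is a sum of terms
$D_{F,\mu-\gamma_F}(Af^kS)$ with $S\in K_G(F)$, and $A_F$ divides $A$. So it
vanishes unless $\gamma_F$ is occupied, which we assume. Write $\tau=\tau_F$.
If $\beta\in\Delta^+$ and $\ip{\beta}{\tau}>0$, then $\beta\notin W_F$ and
\[
\ip{-\beta}{\gamma_F}=-\ip{\beta}{\gamma}-\ip{\beta}{\tau}<0 .
\]
By the orbit condition, these roots $-\beta$ can be matched with distinct
normal weights congruent to them modulo $W_F$. Since $\tau\perp W_F$, we get
\[
\sum_{\alpha\text{ normal}}\ip{\alpha}{\tau}^-\ \ge\ \sum_{\beta\in\Delta^+}\ip{\beta}{\tau}^+ .
\]
The exponents of $\Theta_F^\tau(p)$ pair with $\tau$ to at least the left side,
and those of $A$ to at least minus the right side. Also
$\ip{\mu_p}{\tau}=\ip{\gamma_F}{\tau}$. Therefore every exponent $\nu$ of
$T_F^k$ satisfies $\ip{\nu}{\tau}\ge k\ip{\gamma_F}{\tau}$.

As $\gamma$ tends to $\lambda$, the number $\ip{\gamma_F-\lambda}{\tau}$ tends
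to the squared distance from $\lambda$ to $L_F$. It is thus positive for our
choice of $\gamma$. Hence $\ip{\nu}{\tau}>k\ip{\lambda}{\tau}$, which proves
the claim.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{th:crit}]
Let $F$ be a face of least rank that violates the orbit condition. There are
then an occupied point $x$ and a non-trivial coset of $W_F$ in which the set
$\Sigma$ of roots negative on $x$ outnumbers the normal weights. By the
definition of a $K$-graph, $F$ is not a vertex. We show that $F$ satisfies (i)
and (ii).

Suppose that the differences of elements of $\Sigma$ do not span $W_F$. Choose
$v\ne0$ in $W_F$ orthogonal to them. All elements of $\Sigma$ have the same
pairing with $v$, and we may assume it is $\le0$. For large $T$ the point
$x+Tv$ is outside $\conv\mu(F)$. Perturb it slightly in $L_F$, to a point $x_1$
for which Proposition~\ref{prop:D}(c) applies to the segment from $\mu-x$ to
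$\mu-x_1$. All elements of $\Sigma$ are negative along $[x,x_1]$.

Now $D_{F,\mu-x}(A_Fg)\ne0$ for some $g$, while $D_{F,\mu-x_1}=0$. So there are
a face $F'\subset F$ of smaller rank, a point $x'\in[x,x_1]\cap L_{F'}$ and a
class $S$ with $D_{F',\mu-x'}(A_FgS)\ne0$. Since $A_{F'}$ divides $A_F$, the
point $x'$ is occupied for $F'$. By minimality, the elements of $\Sigma$ can be
matched with distinct weights at a vertex of $F'$, congruent to them modulo
$W_{F'}$ and hence modulo $W_F$. This contradiction proves (i).

Suppose that, at $p\in F$, the weights in $W_F$ that are not roots do not span
$W_F$. Then every basis in \eqref{eq:vertex} contains a root. So $q_p$ is
killed by the product of $1-e^\alpha$ over $\Phi_p\cap W_F\cap\Delta$. These
roots are distinct up to sign, so the product divides $A_F$, and $A_Fq_p=0$.
Since $x$ is occupied, this cannot happen at every vertex. This proves (ii).

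Finally, (i) implies that $W_F$ is a proper subspace of the span of $\Delta$.
Together with (ii), this gives the remaining assertions.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{th:counter}]
Let $\beta_1,\dots,\beta_r$ be distinct simple roots, and let $C$ be the open
dominant chamber. Suppose that $\sigma\in\Lambda$ and an integer $m>0$ are such
that $\mu_i=\sigma-m\beta_i$ lies in $s_{\beta_i}C$ for each $i$. Define a
graph with vertices $(w,i)\in\W\times\{1,\dots,r\}$ and $\mu_{(w,i)}=w\mu_i$.
Its edges go
\begin{itemize}
\item from $(w,i)$ to $(s_\beta w,i)$, with weight $\beta$, for each root with
$\ip{\beta}{w\mu_i}<0$;
\item from $(w,i)$ to $(w,j)$, with weight $w(\beta_i-\beta_j)$, for $j\ne i$.
\end{itemize}
The weights at $(1,i)$ are the $\beta_i-\beta_j$ together with the negative
roots, except that $-\beta_i$ is replaced by $\beta_i$. They are pairwise
independent, because $\beta_i-\beta_j$ is not proportional to a root.

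Along an edge of the first kind, $s_\beta$ provides the bijection
\eqref{eq:bij}. Along the edge from $(1,i)$ to $(1,j)$ use
\[
\beta_i\mapsto\beta_j,\qquad-\beta_j\mapsto-\beta_i,\qquad
\beta_i-\beta_j\mapsto\beta_j-\beta_i,\qquad
\beta_i-\beta_l\mapsto\beta_j-\beta_l\quad(l\neq i,j),
\]
and fix the other weights. The remaining edges are $\W$-translates of these.
Since $\mu_j-\mu_i=m(\beta_i-\beta_j)$, the class $f=e^\mu$ is symplectic. So
for semisimple $K$ we have a connected symplectic $K$-graph.

The product of $1-e^\beta$ over the roots among the weights at $(1,i)$ is
$-e^{\beta_i}A$. So the vertices $(1,i)$ contribute to $\chi(f^k)$ the sum
\[
-\frac{e^{k\sigma}}{A}\sum_{i}\frac{e^{-(km+1)\beta_i}}{\prod_{j\ne i}(1-e^{\beta_i-\beta_j})}
=-\frac1A\sum_{n_1+\dots+n_r=km+1}e^{k\sigma-\sum n_i\beta_i},
\]
with all $n_i\ge0$; this is the usual formula for a complete symmetric
polynomial. Put $\ch_\nu=\sum_ww(e^\nu/A)$. This character contains the
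representation of highest weight $\lambda$ with multiplicity $\det w$ if
$\nu+\rho=w(\lambda+\rho)$, and otherwise not at all. Summing over $\W$ gives
\begin{equation}\label{eq:simplex}
\chi(f^k)=-\sum_{n_1+\dots+n_r=km+1}\ch_{k\sigma-\sum n_i\beta_i}.
\end{equation}
We will choose the data so that
\begin{equation}\label{eq:fail}
m_\lambda(f)=-1,\qquad m_{k\lambda}(f^k)=0\quad(k\ge2).
\end{equation}
Proposition~\ref{prop:large} then gives $\chi_\lambda^K(f)=0$.

For the first assertion take $r=2$ and $\eta=\beta_1-\beta_2$, so that
$\ip{\eta}{\beta_1}>0>\ip{\eta}{\beta_2}$. Choose a weight $\lambda_0\in C$
whose pairings with the other simple roots are large compared with its pairings
with $\beta_1$ and $\beta_2$. The line $\lambda_0+\RR\eta$ then leaves $C$
through the interiors of the walls of $\beta_1$ and $\beta_2$. Choose rational
$a,b>0$ with $\lambda_0-a\eta\in s_{\beta_1}C$ and
$\lambda_0+b\eta\in s_{\beta_2}C$. Take these points so close to the walls that
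the segment $J$ between them meets $\W\lambda_0$ only in $\lambda_0$. For a
large integer $N$ with $Na,Nb\in\ZZ$, put
\[
\lambda=N\lambda_0,\qquad\mu_1=\lambda+\beta_1-Na\eta,\qquad
\mu_2=\lambda+\beta_1+Nb\eta .
\]
These have the required form, with $m=N(a+b)$ and $\sigma=\mu_1+m\beta_1$. The
indices in \eqref{eq:simplex} are
\[
\nu_j=k\lambda+(k-1)\beta_1+(j-kNa)\eta,\qquad0\le j\le km+1 .
\]
Uniformly in $k$ and $j$, the point $(\nu_j+\rho)/kN$ is within $O(1/N)$ of
$J$, and $w(k\lambda+\rho)/kN$ is within $O(1/N)$ of $w\lambda_0$. So for large
$N$, the equation $\nu_j+\rho=w(k\lambda+\rho)$ forces $w=1$. It then forces
$k=1$ and $j=Na$, since $\beta_1$ and $\eta$ are independent. This proves
\eqref{eq:fail}.

If $K$ is not semisimple, the weights of this graph do not yet span $\fg^*$.
Take its product with single edges whose weights form a basis of the
$\W$-invariant part of $\fg^*$, with $\mu=0$ at one end of each and $m_e=1$.
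The new constituents of $\chi(f^k)$ have different characters on the connected
center, so \eqref{eq:fail} is unchanged.

For the second assertion let $K=SO(3)^3$, with $\Lambda=\ZZ^3$ and
$\beta_1,\beta_2,\beta_3$ the standard basis. Take $r=3$, $\sigma=(1,1,1)$ and
$m=2$. The coordinates of each index in \eqref{eq:simplex} add up to $k-1$. The
trivial representation occurs in $\ch_\nu$ only for $\nu\in\{0,-1\}^3$. So the
only contribution comes from $k=1$ and $\nu=0$, and \eqref{eq:fail} holds with
$\lambda=0$.

Vertices always satisfy the orbit condition. Edges of the first kind have no
occupied points, by the proof of (ii) above. Up to symmetry, an edge of the
second kind is the segment of points $(-s,s,1)$, $|s|\le1$. The roots negative
at such a point are all negative at one and the same endpoint, so they are
among the weights there. Hence these edges also satisfy the orbit condition.
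\end{proof}

\section{GKM manifolds}\label{sec:gkm}

Let $M$ be a compact Hamiltonian $K$-manifold, with moment map $\Psi$ and
prequantum line bundle $\LL$. Assume that the action of $G$ is GKM and has
finite generic stabilizer. As in \cite[\S7]{GZ}, the invariant two-spheres form
a graph $\Gamma$. The bundle $\LL$ gives a symplectic class $f=e^\mu$, where
$\mu=\Psi|_{M^G}$, and $\chi(f)$ is the character of the quantization of $M$.

\begin{theorem}\label{th:mfd}
$(\Gamma,f)$ is a symplectic $K$-graph, and all its faces satisfy the orbit
condition.
\end{theorem}

We use two published results. The first is the isomorphism
$K_G(M)\otimes\CC\simeq K_G(\Gamma)\otimes\CC$ of Knutson and Rosu \cite{KR},
for compact Hamiltonian GKM manifolds. The second is \cite[Theorem 1]{SV}. It
concerns an equivariant line bundle $\mathcal L$ with connection on a compact
almost complex $G$-manifold, and two equivariant bundles $E^0,E^1$ that are
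equivariantly isomorphic over the zero set of the moment map of $\mathcal L$.
It states that, for large $k$, the indices of $E^0\otimes\mathcal L^k$ and
$E^1\otimes\mathcal L^k$ have the same constant term.

\begin{proof}
The normalizer of $G$ induces the action of $\W$ on $\Gamma$. If
$\ip{\beta}{\mu_p}<0$, the orbit of $p$ under the rank one subgroup attached to
$\beta$ is an edge of weight $\beta$ from $p$ to $s_\beta p$.

A face $F$ is the graph of a component $M_F$ of the fixed set of the subtorus
$G_F$ with Lie algebra $W_F^\perp$. Let $x\in L_F$ be such that $\mu-x$ is
generic on $F$.

Suppose that $x=\Psi(z)$ with $z\in M_F$. The infinitesimal action embeds
$\fk_x^\perp\simeq T_x(K\cdot x)$ in $T_zM$ as a symplectic $G_F$-submodule.
Its weights are the restrictions of the roots negative on $x$. The weights of
$G_F$ on $T_zM$ are constant along $M_F$, so they are the restrictions of
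$\Phi_p$, $p\in F$. This is the orbit condition at $x$.

Suppose that $x\notin\Psi(M_F)$. We show that $x$ is not occupied. Moving $x$
slightly, we may assume that $Nx\in\Lambda$ for some $N>0$. Let $\mathcal L$ be
$\LL^N\otimes e^{-Nx}$ restricted to $M_F$. On the zero set of its $G$-moment
map, $\Psi-x$ is a nowhere vanishing equivariant map to
\[
(\fk/\fg)^{G_F}\simeq\mathfrak n=\bigoplus_{\beta\in\Delta^+\cap W_F}\CC_{-\beta}.
\]
Clifford multiplication by it identifies $\bigwedge^{\rm even}\mathfrak n$ with
$\bigwedge^{\rm odd}\mathfrak n$ over this set. The difference of these two
representations is $A_F$. By the two results quoted above, applied to $M_F$,
the constant term of $\chi_F(A_Fg\,e^{kN(\mu-x)})$ vanishes for large $k$, for
every $g\in K_G(F)$. By Proposition~\ref{prop:D}(a), the constant term of
$D_{F,\mu-x}(A_Fg)$ vanishes. Replacing $g$ by $e^{-\nu}g$ shows that all its
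coefficients do.
\end{proof}

Thus Theorem~\ref{th:nonab} contains, for GKM manifolds, the quasi-polynomiality
theorem of \cite{MS}. The graphs of Theorem~\ref{th:counter} are not the graphs
of Hamiltonian $K$-manifolds.

For manifolds, the conjecture of Guillemin and Sternberg \cite{GS} was proved
by Meinrenken \cite{Me}, and at singular levels by Meinrenken and Sjamaar
\cite{MS}. Other proofs are due to Tian and Zhang \cite{TZ} and to Paradan
\cite{Pa1}. Weight inequalities of the type \eqref{eq:window} occur in those
proofs and in Teleman's theorem \cite{Te}. The value $\epsilon=\frac12$ in
Theorem~\ref{th:QR} corresponds to the $\mathrm{spin}^c$ moment map, for which
the manifold theorem is due to Cannas da Silva, Karshon and Tolman \cite{CKT}
for circles, and to Paradan and Vergne \cite{PV} in general. The passage from
$G$ to $K$ by means of the Weyl denominator is the $K$-theoretic form of the
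abelianization in \cite{Ma}. Lattice point formulas for abstract data of toric
type were obtained by Hattori and Masuda \cite{HM}. A different kind of graph
is attached to non-abelian actions by Goertsches and Mare \cite{GM}.

The work closest to ours in method is that of Szenes and Vergne \cite{SV},
refined by Loizides \cite{Lo}. Our proof of Theorem~\ref{th:nonab} follows
their use of Paradan's decomposition. They rely on the manifold, through
stationary phase and the geometry of the moment map, to discard and to estimate
the terms of that decomposition. The orbit condition is what remains of these
steps on a graph, and Theorems~\ref{th:crit} and \ref{th:counter} determine for
which groups it follows from the other axioms.

\end{document}
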